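\documentclass[aps,pre,twocolumn,nofootinbib,longbibliography]{revtex4-2}

\usepackage{amsmath,amssymb,amsfonts,bm}
\usepackage{hyperref}

\newcommand{\ep}{\dot e_{\mathrm p}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Reciprocity and the Passive Reconstruction of Concealed Dissipation in Brownian Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the spontaneous fluctuations of one coordinate of a reciprocal Brownian machine fix the entropy production of everything mechanically engaged with it. The machine is overdamped and has any number of hidden rotors, constant mobilities, constant driving torques, and an arbitrary real-analytic periodic energy. None of these is assumed known. Two such machines generate the same displacement statistics if and only if, after dynamically independent components are removed, they differ by a rigid motion in the diffusion metric. The theorem has no exceptional potentials, holds at every load, and requires neither a response measurement nor a calibration. For the geared motor with a smooth coupling $V(x-\ell\theta)$, whose dissipation Taye recently reconstructed at stall from response data and a calibrated mobility factor $K$, we obtain
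\begin{equation*}
\ep=\frac{Kfw}{T}+\frac{K(J_x+w)(J_x+Kw)}{D(K-1)}
\end{equation*}
at any load $f$. Here $J_x$ and $D$ are the observed drift and short-time diffusivity, and both $K$ and the slip parameter $w$ are explicit ratios of unperturbed velocity correlations of order at most four. The dissipation of a reciprocal machine remains determined even when the observed motion is exactly time symmetric. A solvable counterexample shows that the theorem fails without reciprocity.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The entropy production rate measures the free energy that a small machine spends to stay away from equilibrium~\cite{Sekimoto2010,Seifert2012}. A standard model of such a machine is Brownian motion on a periodic energy landscape, tilted by a mechanical load along one axis and by chemical affinities along the others~\cite{Magnasco1994,Keller2000}. When every coordinate is resolved, the dissipation follows from the probability currents. Most experiments resolve only one coordinate, and the slow variables left out can carry much of the cost~\cite{Mehl2012}.

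Inference from partial data has therefore concentrated on lower bounds. These come from current fluctuations~\cite{Barato2015}, from the time asymmetry of the record~\cite{Roldan2010,Martinez2019,Raux2026}, and from optimization over hidden models compatible with the data~\cite{Skinner2021,Ehrich2021}. A recent hierarchy of multitime correlations exhausts the time asymmetry of the record, and it reaches the full dissipation of a jump process whose states all have distinct readout profiles~\cite{Cheng2026}. Estimators based on the variance sum rule are exact under complete observation and otherwise bound the dissipation of the observed channel~\cite{DiTerlizzi2024,Baiesi2026}. Passive three-point statistics have been used to quantify activity in cells~\cite{Muenker2024}, whereas a scalar Gaussian record cannot in general distinguish equilibrium from nonequilibrium~\cite{Lucente2022}. If the response is also measured, the Harada--Sasa equality gives the heat of the observed channel~\cite{HaradaSasa2005}. Hidden contributions can then be recovered under a separation of time scales~\cite{Wang2016} or within a linear two-variable model~\cite{Feedback2026}.

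The closest work is that of Taye~\cite{Taye2026a}, who couples the observed position $x$ to a hidden rotor through $V(x-\ell\theta)$. From the stall load $f_{\st}\neq0$ and the Harada--Sasa violation $\Phi_x^{\st}$, that work obtains
\begin{equation}
\ep^{\st}=K\Phi_x^{\st}+\frac{TK^2(\Phi_x^{\st})^2}{\mu_x(K-1)f_{\st}^2},
\label{eq:taye}
\end{equation}
where $K=1+\ell^2\mu_\theta/\mu_x$ contains the hidden mobility. The factor $K$ is regarded there as inaccessible from $x$. Without a separate calibration, the result is the inequality
\begin{equation}
\ep^{\st}\geq\Phi_x^{\st}\big(\sqrt{1+a}+\sqrt a\big)^2,
\qquad a=\frac{T\Phi_x^{\st}}{\mu_xf_{\st}^2}.
\label{eq:taye_bound}
\end{equation}
A sequel~\cite{Taye2026b} treats several phases acting through a shared slip variable and finds an orthogonal hidden circulation that $x$ cannot detect. Its exact reconstruction again uses the response and a calibrated $K$, while passive data give a lower bound. These results leave open how much of the dissipation is fixed by $x$ itself, and whether the answer depends on the special geared form of the energy.

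We settle both questions for all reciprocal machines with analytic periodic energy and constant mobilities and drives. Every such machine splits into an \emph{engaged} part, which contains $x$, and a \emph{disengaged} part, possibly empty, which evolves independently. The principal result is a rigidity theorem: the stationary law of the displacements of $x$ determines the engaged part up to a rigid motion. It therefore determines the entropy production $\ep^{E}$ of that part, and
\begin{equation}
\{\text{values of }\ep\text{ compatible with the data}\}=[\ep^{E},\infty).
\label{eq:intro_range}
\end{equation}
When nothing is disengaged, $\ep=\ep^{E}$ and the total dissipation is known exactly.

For the geared motor the reconstruction is explicit. Let $C_{mn}(t)$ correlate the $m$th power of the velocity fluctuation with its $n$th power a time $t$ later, with the white-noise self-term removed. With $D=\mu_xT$ and all derivatives taken at $t=0^+$,
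\begin{equation}
w=\frac{\dot C_{12}+\dot C_{21}}{4\dot C_{11}},
\qquad
K=\frac{4D\,\ddot C_{11}}{\dot C_{22}-4w^2\dot C_{11}},
\label{eq:intro_wK}
\end{equation}
and at every load
\begin{equation}
\ep=\frac{Kfw}{T}+\frac{K(J_x+w)(J_x+Kw)}{D(K-1)}.
\label{eq:intro_ep}
\end{equation}
Thus $K$ is an observable of $x$, and the inequality~\eqref{eq:taye_bound} can be replaced by an equality.

Section~\ref{sec:model} sets up the machines and their engaged parts. Section~\ref{sec:record} converts the observed statistics into operator averages. Section~\ref{sec:theorem} proves the rigidity theorem, and Sec.~\ref{sec:geared} derives Eqs.~\eqref{eq:intro_wK} and \eqref{eq:intro_ep}. Section~\ref{sec:regimes} works out three solvable cases, and Sec.~\ref{sec:discussion} discusses the scope. Two lemmas and one expansion are placed in the Appendices.

\section{Reciprocal machines and thermodynamic structure}
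\label{sec:model}

\paragraph*{Mechanical construction.}
The state is $\bm z=(x,\theta_1,\dots,\theta_N)$, where $x$ has period $L$ and the hidden angles have period $2\pi$. With $k_{\mathrm B}=1$,
\begin{equation}
\dot{\bm z}=\mu\,[\bm F-\nabla_zU(\bm z)]+\sqrt{2T\mu}\;\bm\xi(t).
\label{eq:langevin}
\end{equation}
Here $\bm F=(-f,\tau_1,\dots,\tau_N)$ is constant, $\mu$ is a constant symmetric positive-definite matrix with $\mu_{xx}=\mu_x$, and $\bm\xi$ is unit white noise. Reciprocity means that all internal forces and torques derive from the one periodic energy $U$. We take $U$ to be real analytic, which includes every trigonometric polynomial. In Sec.~\ref{sec:geared} smoothness suffices. No translational symmetry is imposed.

\paragraph*{Isotropic coordinates.}
The variable $\bm X=(T\mu)^{-1/2}\bm z$ obeys
\begin{equation}
\dot{\bm X}=\bm b(\bm X)+\sqrt2\,\bm\xi,
\qquad
\bm b=\bm g-\nabla u,
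\label{eq:iso}
\end{equation}
with $u=U/T$ and $\bm g=(\mu/T)^{1/2}\bm F$. The generator is $\cL=\Delta+\bm b\cdot\nabla$. The unwrapped observed coordinate is a projection,
\begin{equation}
x=\bm e\cdot\bm X,
\qquad |\bm e|^2=\mu_xT=D,
\end{equation}
and $2\pi\bm e/L$ belongs to the dual of the period lattice. Lengths, angles, and rigid motions below refer to $\bm X$.

\paragraph*{Entropy and power balance.}
On the torus there is a unique stationary density $p$, which is smooth and positive. Brackets denote stationary averages. The local mean velocity $\bm\nu=\bm b-\nabla\ln p$ satisfies $\avg{\bm\nu}=\avg{\bm b}$, and $\avg{\bm\nu\cdot\nabla\phi}=0$ for periodic $\phi$. Hence
\begin{equation}
\ep=\avg{|\bm\nu|^2}=\bm g\cdot\avg{\bm b}
=\frac1T\Big(\sum_\alpha\tau_\alpha J_\alpha-fJ_x\Big),
\label{eq:ep}
\end{equation}
where $J_x$ and $J_\alpha$ are the mean velocities. By ergodicity, $\avg{\bm b}=\lim_{t\to\infty}\bm X(t)/t$ from any initial point. Thus $\ep$ depends only on the drift field and not on the choice of period cell.

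\paragraph*{Engaged and disengaged parts.}
Say that two vectors \emph{mesh} if their scalar product is nonzero. Starting from $\bm e$, collect every Fourier wave vector of $u$ that can be reached through a chain of meshing wave vectors of $u$. Let $E$ be the span of $\bm e$ and the collected vectors. All remaining wave vectors are orthogonal to $E$, so
\begin{equation}
u(\bm X)=u_E(\bm X_E)+u_\perp(\bm X_\perp),
\label{eq:split}
\end{equation}
where $\bm X_E$ and $\bm X_\perp$ are the projections on $E$ and $E^\perp$.

The space $E$ is the smallest subspace containing $\bm e$ along which $u$ splits in this way. Indeed, if $u$ splits along $S$, its mixed derivatives vanish, so each wave vector lies in $S$ or in $S^\perp$. A chain that starts at $\bm e\in S$ cannot leave $S$.

The two projections obey separate equations of the form~\eqref{eq:iso} with independent noises. Each is again a periodic diffusion, because its wave vectors generate a discrete group. We call them the engaged and disengaged parts. Equation~\eqref{eq:ep} gives
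\begin{equation}
\ep=\ep^{E}+\ep^{\perp},\qquad \ep^{\perp}\geq0,
\label{eq:ep_split}
\end{equation}
and the motion of $x$ depends on the engaged part only.

A machine is \emph{fully engaged} if $E$ is the whole space. For diagonal $\mu$ and nonconstant couplings, examples are the motor of Ref.~\cite{Taye2026a}, a team of rotors with $U=\sum_\alpha V_\alpha(x-\ell_\alpha\theta_\alpha)$, and a gear train with $U=V_1(x-\ell\theta_1)+V_2(\theta_1-\theta_2)+\cdots$. The orthogonal circulation of Ref.~\cite{Taye2026b} is a disengaged part.

\section{Passive record and the reciprocal commutator}
\label{sec:record}

\paragraph*{The record.}
By the \emph{record} of a machine we mean the stationary law of the path $x(t)-x(0)$ on a window $0\leq t\leq t_0$. Any $t_0>0$ will do. One infinitely long unperturbed trajectory determines this law.

For displacements $\delta_jx$ over consecutive intervals of lengths $t_1,\dots,t_m$, the Markov property gives
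\begin{equation}
\avg{\e^{\sum_js_j\delta_jx}}
=\int\dd\bm X\,p\;\e^{t_1\cL_{s_1}}\cdots\e^{t_m\cL_{s_m}}1,
\label{eq:genfun}
\end{equation}
with the tilted generator
\begin{equation}
\cL_s=\e^{-sx}\cL\,\e^{sx}=\cL+s\,\bm e\cdot(2\nabla+\bm b)+s^2D.
\label{eq:tilted}
\end{equation}

\paragraph*{Schr\"odinger form.}
Reciprocity means that $\bm b=2\nabla\ln\psi$ on the unwrapped space, with
\begin{equation}
\psi(\bm X)=\exp\{[\bm g\cdot\bm X-u(\bm X)]/2\}.
\end{equation}
The usual similarity transformation~\cite{Risken1989} then gives $\psi\cL_s\psi^{-1}=H+sB+s^2D$, where
\begin{equation}
H=\Delta-W,\qquad B=2\bm e\cdot\nabla,\qquad W=\frac{\Delta\psi}{\psi}.
\label{eq:HB}
\end{equation}
The effective potential $W=|\bm b|^2/4+\nabla\cdot\bm b/2$ is periodic, although $\psi$ is not when $\bm g\neq0$.

For an operator $A$ that preserves the functions of the form $\psi\times$(smooth periodic), define
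\begin{equation}
\omega(A)=\avg{\psi^{-1}A\psi}.
\end{equation}
The equation $H\psi=0$ and stationarity give
\begin{equation}
\omega(AH)=\omega(HA)=0.
\label{eq:ends}
\end{equation}

\paragraph*{Measurable operator averages.}
The semigroups in Eq.~\eqref{eq:genfun} act smoothly in $t_j\geq0$ on smooth periodic functions. Differentiating once in each $t_j$ at zero yields
\begin{equation}
\omega\Big(\prod_{j=1}^m(H+s_jB+s_j^2D)\Big).
\end{equation}
The coefficients of this polynomial in the $s_j$ include $D$ and the average of every ordered product of $m$ factors $H$ or $B$. The record therefore determines $\omega(A)$ for every real noncommutative polynomial $A$ in $H$ and $B$. From now on, ``polynomial'' has this meaning.

Encoding a hidden model in operator products is classical for functions of Markov chains~\cite{Blackwell1957}. Commutators play a related role in nonlinear filtering~\cite{Brockett1980} and in quantum system identification~\cite{Burgarth2012}.

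\paragraph*{The reciprocal commutator.}
Equation~\eqref{eq:HB} gives
\begin{equation}
[H,B]=2\bm e\cdot\nabla W\equiv\eta.
\label{eq:eta}
\end{equation}
This commutator contains no derivative: it is multiplication by a function of the full hidden state. All its moments $\avg{\eta^m}=\omega([H,B]^m)$ are thus fixed by the record, although $\eta$ itself is not observed. Applying Eq.~\eqref{eq:eta} to $\psi$ shows that
\begin{equation}
\eta=\cL b_x,\qquad b_x=\bm e\cdot\bm b,
\label{eq:accel}
\end{equation}
so $\eta$ is the mean acceleration of $x$. The field $\nabla W$ is known from the work of Krener and Clark on diffusion bridges~\cite{Krener1988,Clark1991}. We use it as the first of a family of functions that resolves the machine.

\section{Exact inference for an arbitrary reciprocal machine}
\label{sec:theorem}

Consider two fully engaged machines, labeled $i=1,2$, with the same record. Their dimensions are not assumed equal. They share $D$ and the value of $\omega$ on every polynomial. We omit the label when a statement applies to both. The proof first matches their geometries, then their effective potentials, and finally their drives.

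\paragraph*{Hidden functions with measurable averages.}
Let $\cF$ be the set of polynomials that act as multiplication operators in both machines. It is an algebra containing $1$ and $\eta$. Each $\phi\in\cF$ is a periodic analytic function in each machine, and $\avg\phi$ is the same in both.

Let $\cG=\cF+\mathbb Rx$. Since $[H,x]=B$ and $[B,x]=2D$, commutation with any $\chi\in\cG$ maps polynomials to polynomials, by a rule common to both machines. Suppose a polynomial $A$ has differential order at most $m$ in both, and write its order-$m$ part as $\mathsf a(\nabla,\dots,\nabla)$ with a symmetric coefficient tensor $\mathsf a(\bm X)$. Then, for $\chi_j\in\cG$,
\begin{equation}
\mathsf a(\nabla\chi_1,\dots,\nabla\chi_m)
=\frac{[\cdots[A,\chi_1],\dots,\chi_m]}{m!}\in\cF.
\label{eq:symbol}
\end{equation}
The choice $A=H$ gives
\begin{equation}
\nabla\chi_1\cdot\nabla\chi_2\in\cF.
\label{eq:gram}
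\end{equation}
Next take for $A$ the $m$-fold commutator $[H,\cdots[H,\phi]]$ with $\phi\in\cF$. Its order is at most $m$, and $\mathsf a=2^m\nabla^m\phi$. Setting all $\chi_j=\chi$ gives
\begin{equation}
\partial_t^m\,\phi\big(\bm X+t\nabla\chi(\bm X)\big)\Big|_{t=0}\in\cF
\qquad(m\geq0).
\label{eq:ray}
\end{equation}

\paragraph*{Directions spanned by the hidden functions.}
In each machine define the subspaces
\begin{equation}
S_{\bm X}=\{\nabla\chi(\bm X):\chi\in\cG\},
\qquad S=\sum_{\bm X}S_{\bm X}.
\end{equation}
Equivalently, $S$ is spanned by $\bm e$ and the wave vectors of all $\phi\in\cF$. Every $\chi\in\cG$ is constant along $S^\perp$. We claim that
\begin{equation}
S_{\bm X}=S\quad\text{for almost every }\bm X.
\label{eq:constant_span}
\end{equation}
The argument follows straight lines normal to the level sets, as in the theory of metric foliations~\cite{Gromoll2009}, and then uses periodicity.

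For each nonzero dual-lattice vector $\bm k\in S$, some $\bm k\cdot\nabla\chi$ is a nonzero analytic function. Hence $\bm k\perp S_{\bm X}$ only on a null set. Fix $\bm X$ outside these countably many null sets, and let $\bm n\perp S_{\bm X}$. Every function in $\cF$ then has zero derivative along $\bm n$ at $\bm X$.

Take $\phi\in\cF$ and $\chi\in\cG$, and put $\bm y=\nabla\chi(\bm X)$ and $\bm n'=(\bm n\cdot\nabla)\nabla\chi(\bm X)$. Differentiating Eq.~\eqref{eq:ray} along $\bm n$ shows that all Taylor coefficients in $t$ of the left side of
\begin{equation}
(\bm n+t\bm n')\cdot\nabla\phi(\bm X+t\bm y)=0
\label{eq:jacobi}
\end{equation}
vanish. By analyticity, Eq.~\eqref{eq:jacobi} holds for all real $t$.

Because $\nabla\phi$ is bounded, $\bm n'\cdot\nabla\phi(\bm X+t\bm y)\to0$ as $t\to\infty$. This function is an absolutely convergent trigonometric series in $t$. Its coefficients are long-time averages, so they all vanish. Equation~\eqref{eq:jacobi} at $t=1$ now reads
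\begin{equation}
\sum_{\bm k}(\bm k\cdot\bm n)\,\hat\phi_{\bm k}\,\e^{i\bm k\cdot\bm X}\e^{i\bm k\cdot\bm y}=0
\qquad(\bm y\in S_{\bm X}).
\end{equation}
By the choice of $\bm X$, distinct wave vectors of $\phi$ have distinct projections on $S_{\bm X}$. Each term therefore vanishes separately, and $\bm n$ is orthogonal to every wave vector of every $\phi\in\cF$. It is also orthogonal to $\bm e\in S_{\bm X}$. Thus $\bm n\perp S$, which proves Eq.~\eqref{eq:constant_span}.

\paragraph*{Matched points.}
Choose a countable basis of $\cF$. The list $\sigma(\bm X)$ of its values is the \emph{signature} of the point $\bm X$. Each entry is bounded, and all joint moments agree in the two machines because $\cF$ is an algebra. The signature therefore has the same stationary distribution in both.

Call two points $\bm X$ and $\bm X'$, in the same machine or in different ones, \emph{matched} if they have the same signature. By Eq.~\eqref{eq:gram}, the rule
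\begin{equation}
O\,\nabla\chi(\bm X)=\nabla\chi(\bm X')\qquad(\chi\in\cG)
\label{eq:O}
\end{equation}
defines a linear isometry from $S_{\bm X}$ onto $S_{\bm X'}$. It maps the observed direction to the observed direction. By Eq.~\eqref{eq:ray} and analyticity along lines,
\begin{equation}
\phi(\bm X+\bm y)=\phi(\bm X'+O\bm y)
\qquad(\phi\in\cF,\ \bm y\in S_{\bm X}).
\label{eq:matched}
\end{equation}

In particular, $\dim S_{\bm X}$ is a function of the signature. Equation~\eqref{eq:constant_span} then shows that $S$ has the same dimension $r$ in both machines. Choose $\chi_1,\dots,\chi_r\in\cG$ whose Gram determinant
\begin{equation}
G=\det(\nabla\chi_j\cdot\nabla\chi_l)\in\cF
\end{equation}
is not identically zero in the first machine. Since $\avg{G^2}$ is shared and $G$ is analytic, $G\neq0$ almost everywhere in both. Wherever $G\neq0$, the $\nabla\chi_j$ form a basis of $S$. Define the polynomials
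\begin{equation}
Y_j=\tfrac12[H,\chi_j]=\nabla\chi_j\cdot\nabla+\tfrac12\Delta\chi_j,
\label{eq:Y}
\end{equation}
and write $Y_I$ for an ordered product of them, the empty product included.

\paragraph*{Recovery of the effective potential.}
Appendix~\ref{app:normal} proves that there are an integer $M$ and finitely many $c_{jI}\in\cF$ such that, in both machines,
\begin{equation}
2G^M\,\nabla\chi_j\cdot\nabla W=\sum_Ic_{jI}\,(Y_I1)-G^M\Delta^2\chi_j.
\label{eq:gradW}
\end{equation}
The right side involves only functions in $\cG$ and their Euclidean derivatives. We draw two consequences.

First, $S$ is the whole space. The right side of Eq.~\eqref{eq:gradW} is constant along $S^\perp$, so the mixed derivatives of $W$ along $S$ and $S^\perp$ vanish. Each wave vector of $W$ thus lies in $S$ or in $S^\perp$. Let $W_S$ collect the modes in $S$, and put $H_S=\Delta_S-W_S$, where $\Delta_S$ is the Laplacian along $S$. This operator commutes with $H$. The periodic function $H_S\psi/\psi$ is therefore annihilated by $\cL$ and equals a constant $\lambda$.

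For $\bm n\perp S$, the derivative $\bm n\cdot\nabla$ commutes with $H_S$. Both $\psi$ and $\bm n\cdot\nabla\psi$ are then annihilated by $H_S-\lambda$, and their periodic ratio $h=\bm n\cdot\bm b/2$ obeys
\begin{equation}
\Delta_Sh+\bm b\cdot\nabla_Sh=0.
\end{equation}
By the maximum principle of Appendix~\ref{app:max}, $h$ is constant along $S$. Hence $u$ splits along $S$ as in Eq.~\eqref{eq:split}. Full engagement forces $S$ to be the whole space, and both machines have dimension $r$.

Second, take matched points at which $G\neq0$. The map $\bm X+\bm y\mapsto\bm X'+O\bm y$ is now a rigid motion of the whole space. It preserves each $\phi\in\cF$ by Eq.~\eqref{eq:matched}, and it shifts $x$ by a constant. It therefore carries each $Y_j$ into its counterpart and preserves the right side of Eq.~\eqref{eq:gradW}. Since the $\nabla\chi_j$ form a basis almost everywhere,
\begin{equation}
W(\bm X'+O\bm y)=W(\bm X+\bm y)+\text{const}.
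\label{eq:Wmatch}
\end{equation}

\paragraph*{Recovery of the drive.}
Equation~\eqref{eq:Wmatch} does not yet fix the dissipation, because $\nabla W$ does not determine $\bm g$. Moreover, $W$ may have symmetries that $\bm g$ does not share, so points with one signature can carry different currents. We recover the drive from the exponential growth of $\psi$.

For all $\phi\in\cF$ and all $I$, the machines share
\begin{equation}
\omega(\phi Y_I)=\avg{\phi\;\psi^{-1}Y_I\psi}.
\end{equation}
By the Stone--Weierstrass theorem, $\cF$ is dense in the continuous functions of the signature. The conditional averages of $\psi^{-1}Y_I\psi$ given the signature therefore agree for almost every signature, simultaneously for the countably many $I$. Fix one such signature with $G\neq0$. Let $\pi_1$ and $\pi_2$ be the conditional distributions on the two tori, each concentrated on the compact set of points with that signature.

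Choose a reference point $\bm X_0$ with that signature in the first machine. For each matched point $\bm X$, let $O_{\bm X}$ be the isometry~\eqref{eq:O} from $\bm X_0$ to $\bm X$. It is continuous in $\bm X$, being fixed by the vectors $\nabla\chi_j(\bm X)$. Define
\begin{equation}
\Psi_i(\bm y)=\int\pi_i(\dd\bm X)\,
\frac{\psi_i(\bm X+O_{\bm X}\bm y)}{\psi_i(\bm X)}.
\label{eq:Psi}
\end{equation}
The integrand is well defined on the torus. Since $u_i$ extends holomorphically to a complex strip, $\Psi_i$ is real analytic.

Let the $Y_j$ of the first machine act on functions of $\bm y$ through the identification $\bm y\mapsto\bm X_0+\bm y$. Each rigid motion in Eq.~\eqref{eq:Psi} preserves these operators, so
\begin{equation}
(Y_I\Psi_i)(\bm 0)=\int\pi_i(\dd\bm X)\,\psi_i^{-1}Y_I\psi_i.
\end{equation}
The right side is the same for $i=1,2$. The leading parts of the $Y_j$ form a basis at $\bm X_0$, so by induction on the order all derivatives of $\Psi_1-\Psi_2$ vanish at the origin. Thus $\Psi_1=\Psi_2$ everywhere.

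The integrand in Eq.~\eqref{eq:Psi} is positive and $u_i$ is bounded. Hence
\begin{equation}
\lim_{t\to\infty}\frac2t\ln\Psi_i(t\bm y)
=\max_{\bm X\in\operatorname{supp}\pi_i}\bm y\cdot O_{\bm X}^{\mathsf T}\bm g_i.
\end{equation}
The two compact sets $\{O_{\bm X}^{\mathsf T}\bm g_i\}$ have equal support functions and therefore equal convex hulls. An extreme point of the common hull belongs to both sets. There are thus matched points $\bm X_1$ and $\bm X_2$, with isometries $O_1$ and $O_2$, such that
\begin{equation}
O_1^{\mathsf T}\bm g_1=O_2^{\mathsf T}\bm g_2.
\label{eq:gmatch}
\end{equation}

Put $\tilde\psi_i(\bm y)=\psi_i(\bm X_i+O_i\bm y)$ and $h=\tilde\psi_2/\tilde\psi_1$. By Eq.~\eqref{eq:gmatch} the exponential factors cancel, leaving
\begin{equation}
h\propto\exp\{[u_1(\bm X_1+O_1\bm y)-u_2(\bm X_2+O_2\bm y)]/2\}.
\end{equation}
By Eq.~\eqref{eq:Wmatch}, $\Delta h+2\nabla\ln\tilde\psi_1\cdot\nabla h$ is a constant multiple of $h$. Appendix~\ref{app:max}, applied on the product of the two tori, shows that $h$ is constant. With $R=O_2O_1^{\mathsf T}$ we conclude that
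\begin{equation}
\bm b_2(\bm X_2+R\bm y)=R\,\bm b_1(\bm X_1+\bm y),
\qquad \bm e_2=R\bm e_1,
\label{eq:congruent}
\end{equation}
for all $\bm y$. We call machines related in this way \emph{congruent}.

\paragraph*{The rigidity theorem.}
Congruent machines have the same record, since the stationary law of the displacements is the long-time limit from any initial point. Their drives and their long-time velocities are related by $R$, so Eq.~\eqref{eq:ep} gives them the same entropy production. Applying the preceding argument to the engaged parts of two arbitrary machines proves the following.

\emph{Theorem. Two machines of the form~\eqref{eq:langevin}, with real-analytic periodic energies and any numbers of hidden rotors, have the same record if and only if their engaged parts are congruent. The record therefore determines $\ep^{E}$, and it determines the total entropy production of every fully engaged machine.}

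Every compatible machine has $\ep\geq\ep^{E}$ by Eq.~\eqref{eq:ep_split}. The engaged part alone attains this value. Adding an uncoupled rotor raises $\ep$ by the arbitrary amount $\mu_\theta\tau^2/T$ and leaves the record unchanged. This proves Eq.~\eqref{eq:intro_range}, so no estimator based on the record can give a larger lower bound valid on the whole class.

\section{Closed-form reconstruction for the geared motor}
\label{sec:geared}

\paragraph*{Slip and free drift.}
Let $\mu$ be diagonal and let $U=V(q)$ with $q=x-\sum_\alpha\ell_\alpha\theta_\alpha$. We assume that $V$ is smooth and nonconstant and that some $\ell_\alpha\neq0$, so that
\begin{equation}
K=1+\frac1{\mu_x}\sum_\alpha\ell_\alpha^2\mu_\alpha>1.
\end{equation}
This is the model of Ref.~\cite{Taye2026a} for $N=1$ and of Ref.~\cite{Taye2026b} for general $N$. Write $q=\bm k\cdot\bm X$. Then $|\bm k|^2=DK$ and $\bm k\cdot\bm e=D$, and the components of $\bm e$ along and across $\bm k$ satisfy
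\begin{equation}
\bm e_\parallel=\frac{\bm k}K,\qquad
|\bm e_\parallel|^2=\frac DK,\qquad
|\bm e_\perp|^2=\frac{D(K-1)}K.
\end{equation}
The observed coordinate is the sum of $q/K$ and an independent Brownian motion with drift $c=\bm e_\perp\cdot\bm g$. We define the slip parameter
\begin{equation}
w=c-J_x=-\avg{\dot q}/K.
\end{equation}

\paragraph*{Velocity correlations.}
With $\delta x(t)=x(t+\varepsilon)-x(t)-J_x\varepsilon$, set
\begin{equation}
v_1=\frac{\delta x}{\varepsilon},\qquad
v_2=\frac{(\delta x)^2-2D\varepsilon}{\varepsilon^2},
\end{equation}
and, for $t>0$ and $m,n\in\{1,2\}$,
\begin{equation}
C_{mn}(t)=\lim_{\varepsilon\to0}\avg{v_m(0)\,v_n(t)}.
\end{equation}
Let $\tilde B=B-J_x$. In the Schr\"odinger form of Eq.~\eqref{eq:genfun}, the factor $\exp(s\,\delta x-s^2D\varepsilon)$ is represented by $\exp[\varepsilon(H+s\tilde B)]$. On smooth functions, its $m$th derivative at $s=0$ is $\varepsilon^m\tilde B^m+O(\varepsilon^{m+1})$. The limit therefore exists, and
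\begin{equation}
C_{mn}(t)=\omega\big(\tilde B^m\e^{tH}\tilde B^n\big).
\label{eq:Cmn}
\end{equation}
Dots on $C_{mn}$ denote derivatives at $t=0^+$.

\paragraph*{Two closure identities.}
All operators in Eq.~\eqref{eq:Cmn} preserve the functions $\psi\,\phi(q)$. On these functions, derivatives across $\bm k$ act as constants. With $Q=2\bm e_\parallel\cdot\nabla$ we may thus substitute
\begin{equation}
\tilde B=Q+w,\qquad Q^2=\frac{4D}K\,(H+\bar W),
\label{eq:Q}
\end{equation}
where $\bar W(q)$ differs from $W$ by a constant. Also $[H,Q]=\eta$ and $\eta^2=(4D/K)|\nabla W|^2$.

By Eq.~\eqref{eq:ends}, a factor $HQ$ at the right end of an average can be replaced by $\eta$, and a factor $QH$ at the left end by $-\eta$. Using Eq.~\eqref{eq:accel} and the stationary identity $\avg{\phi\cL\phi}=-\avg{|\nabla\phi|^2}$, we find
\begin{align}
\dot C_{11}&=\omega(QHQ)=-\avg{b_x\cL b_x}=\avg{|\nabla b_x|^2}>0,
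\label{eq:C1}\\
\ddot C_{11}&=\omega(QH^2Q)=-\avg{\eta^2}<0.
\label{eq:C2}
\end{align}
The first inequality is strict because $b_x=-\mu_x(V'+f)$ is not constant. It implies $\eta=\cL b_x\not\equiv0$, which gives the second.

In the same way, a factor $Q^2$ at either end can be replaced by $(4D/K)\bar W$. Since $\bar W$ and $\eta$ commute,
\begin{equation}
\omega(Q^2HQ+QHQ^2)=\frac{4D}K\,\omega(\bar W\eta-\eta\bar W)=0.
\label{eq:closure3}
\end{equation}
Replacing both ends gives
\begin{align}
\omega(Q^2HQ^2)&=\Big(\frac{4D}K\Big)^2\avg{\bar W\cL\bar W}\nonumber\\
&=-\frac{4D}K\avg{\eta^2}=\frac{4D}K\,\ddot C_{11}.
\label{eq:closure4}
\end{align}
Neither identity depends on the shape of $V$.

\paragraph*{Slip and hidden mobility from the record.}
Insert $\tilde B^2=Q^2+2wQ+w^2$ in Eq.~\eqref{eq:Cmn}. The constant terms drop out of the derivatives by Eq.~\eqref{eq:ends}, and Eqs.~\eqref{eq:closure3} and \eqref{eq:closure4} leave
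\begin{align}
\dot C_{12}+\dot C_{21}&=4w\,\dot C_{11},\\
\dot C_{22}&=\frac{4D}K\,\ddot C_{11}+4w^2\dot C_{11}.
\end{align}
Therefore
\begin{equation}
w=\frac{\dot C_{12}+\dot C_{21}}{4\dot C_{11}},
\qquad
K=\frac{4D\,\ddot C_{11}}{\dot C_{22}-4w^2\dot C_{11}}.
\label{eq:wK}
\end{equation}
By Eqs.~\eqref{eq:C1} and \eqref{eq:C2}, the denominators are nonzero at every load and drive, equilibrium included.

\paragraph*{Entropy production at any load.}
The engaged space is spanned by $\bm e_\parallel$ and $\bm e_\perp$. Because $\bm e\cdot\bm g=-\mu_xf$, the projections of the drive are $\bm e_\parallel\cdot\bm g=-\mu_xf-c$ and $\bm e_\perp\cdot\bm g=c$. Those of the mean velocity are $-w$ and $c$. Equation~\eqref{eq:ep} gives
\begin{equation}
\ep^{E}=\frac{Kw(\mu_xf+c)}{D}+\frac{Kc^2}{D(K-1)}.
\end{equation}
With $c=J_x+w$ this becomes
\begin{equation}
\ep^{E}=\frac{Kfw}{T}+\frac{K(J_x+w)(J_x+Kw)}{D(K-1)}.
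\label{eq:closed}
\end{equation}
For one rotor, Eq.~\eqref{eq:closed} is the total entropy production. For several rotors on one slip variable, it omits only the orthogonal circulation of Ref.~\cite{Taye2026b}.

The quantities $J_x$, $D$, $w$, and $K$ all come from the unperturbed trajectory. The only other input is the applied ratio $f/T$. The period, the gearing lengths, and the hidden mobilities are not needed.

\paragraph*{Comparison at stall.}
The closure relation of Ref.~\cite{Taye2026a}, $TK\Phi_x^{\st}=\ell f_{\st}J_\theta^{\st}$, together with $\ell J_\theta^{\st}=Kw$, gives
\begin{equation}
\Phi_x^{\st}=\frac{f_{\st}}{T}\,\frac{\dot C_{12}+\dot C_{21}}{4\dot C_{11}}.
\end{equation}
The Harada--Sasa violation is thus available without a probe force, and Eq.~\eqref{eq:closed} reduces to Eq.~\eqref{eq:taye} with both $\Phi_x^{\st}$ and $K$ measured passively. The exact value exceeds the bound~\eqref{eq:taye_bound} by
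\begin{equation}
\Phi_x^{\st}\left[\sqrt{(1+a)(K-1)}-\sqrt{\frac a{K-1}}\,\right]^2.
\end{equation}
For weak coupling, $f_{\st}\to0$ at finite $w$, and the bound captures only the fraction $4(K-1)/K^2$ of the dissipation. This fraction tends to zero as $K\to1$ and as $K\to\infty$. It is about one tenth for the value $K=1+1/4\pi^2$ used as an illustration in Ref.~\cite{Taye2026a}.

\section{Analytical regimes and limits of observability}
\label{sec:regimes}

\paragraph*{Weak sinusoidal coupling.}
Let $V=V_0\cos(2\pi q/L)$, and set $b_0=2\pi\mu_xV_0/L$, $v_0=2\pi D/L$, and $\kappa=2\pi K/L$. Appendix~\ref{app:weak} gives, to order $V_0^2$,
\begin{equation}
C_{mn}(t)=\frac{b_0^2}2\,\mathrm{Re}\Big[(2iv_0)^{m+n-2}\,
\frac{w+iv_0}{w-iv_0}\,\e^{-\kappa(v_0+iw)t}\Big].
\label{eq:weak}
\end{equation}
Hence $\dot C_{11}=b_0^2\kappa v_0/2$ and $\ddot C_{11}=-b_0^2\kappa^2(w^2+v_0^2)/2$, while $\dot C_{12}=\dot C_{21}=2w\dot C_{11}$ and $\dot C_{22}=-4v_0^2\dot C_{11}$. The two ratios in Eq.~\eqref{eq:wK} return $w$ and $D\kappa/v_0=K$. This checks the closed form by a calculation that does not use the closure identities.

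\paragraph*{A dissipative machine with a time-symmetric record.}
In dimensionless units, let $X_1$ diffuse with a nonconstant analytic drift $\beta$ of period one and spatial mean $\gamma\neq0$. Denote its stationary density by $\rho$ and its mean velocity by $j$, so that $\gamma j>0$. Let $X_2$ be an independent copy of its time reversal:
\begin{align}
\dot X_1&=\beta(X_1)+\sqrt2\,\xi_1,\\
\dot X_2&=-\beta(X_2)+2(\ln\rho)'(X_2)+\sqrt2\,\xi_2.
\end{align}
We observe $x=X_1+X_2$, of period two, and hide $\theta=\pi(X_1-X_2)$.

This is a reciprocal machine with $\bm g=(\gamma,-\gamma)$ and $\bm e=(1,1)$. The second drift is nonconstant, since otherwise $\rho$, and then $\beta$, would be constant. Both axes therefore carry wave vectors that mesh with $\bm e$, and the machine is fully engaged. It is stalled at zero load, and
\begin{equation}
\ep=2\gamma j>0.
\end{equation}

Time reversal exchanges the laws of $X_1$ and $X_2$, so it leaves the law of $x$ unchanged. Estimators that measure the time asymmetry of the record~\cite{Roldan2010,Martinez2019,Raux2026,Cheng2026} return zero. By the theorem, however, every analytic reciprocal machine with this record produces entropy at a rate of at least $2\gamma j$, and every fully engaged one produces exactly that.

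\paragraph*{Failure without reciprocity.}
Let $q=x-\theta$, let $V$ be nonconstant, analytic, and $2\pi$ periodic, and take $\gamma\neq0$ in
\begin{equation}
\dot x=-2V'(q)+\sqrt2\,\xi_x,\qquad
\dot\theta=\gamma\,\e^{V(q)}+\sqrt2\,\xi_\theta.
\label{eq:nonrec}
\end{equation}
Each coordinate acts on the other, and the model has the translational symmetry of the geared motor. Its forces do not derive from a shared energy.

For $p\propto\e^{-V(q)}$, the local velocities are $\nu_x=-V'$ and $\nu_\theta=\gamma\e^V-V'$. The slip current $p(\nu_x-\nu_\theta)$ is constant, so $p$ is stationary. Moreover $2\partial_xp=b_xp$, and Eq.~\eqref{eq:tilted} gives $\int p\,\cL_s\phi=s^2\int p\,\phi$ for every periodic $\phi$. The generating function~\eqref{eq:genfun} is then $\exp\sum_js_j^2t_j$. Thus $x$ is exactly a free Brownian motion for all $V$ and $\gamma$, whereas
\begin{equation}
\ep=2\avg{V'^2}+\gamma^2\avg{\e^{2V}}
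\end{equation}
can take any positive value. Translational symmetry and mutual coupling do not suffice for inference.

\section{Discussion and conclusions}
\label{sec:discussion}

The reconstruction of Ref.~\cite{Taye2026a} combines reciprocity with translational symmetry, mechanical stall, a response measurement, and a calibrated hidden mobility. For analytic periodic landscapes, only reciprocity is needed. It makes the commutator of the generator with the observed velocity a function of the hidden state. Further commutators carry this information along every chain of couplings, including to rotors that exert no direct force on $x$.

The theorem also classifies what cannot be seen. Reference~\cite{Taye2026b} exhibited one invisible sector, the circulation orthogonal to a single gear. We have shown that independent components of this kind are the only obstruction. Symmetries of the landscape, identical rotors, and a time-symmetric record create no further ambiguity in the dissipation.

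The results assume overdamped motion at one temperature, constant mobilities, and constant drives. The general proof uses analyticity, and we have not extended it to all smooth energies. It is a uniqueness theorem for the exact law of the record and gives no error estimate for finite data. The explicit formulas for the geared motor involve short-time derivatives of correlations up to fourth order. They require sampling faster than the slip relaxes, and they will be sensitive to measurement noise, especially at weak coupling. We have not analyzed their statistical efficiency or tested them numerically.

In summary, one passively observed coordinate determines the engaged part of a reciprocal Brownian machine and all the entropy that this part produces. For the geared motor, two ratios of velocity correlations replace the probe force and the hidden calibration at every load.

\appendix

\section{Normal form and the gradient of the effective potential}
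\label{app:normal}

Call a polynomial \emph{tangential} if, in both machines, it contains derivatives along $S$ only. Since $S$ is a fixed subspace, every $\phi Y_I$ with $\phi\in\cF$ is tangential. We show that for each tangential $A$ there are an integer $M$ and finitely many $c_I\in\cF$ such that, in both machines,
\begin{equation}
G^MA=\sum_Ic_IY_I.
\label{eq:normal}
\end{equation}

Let $\Gamma_{jl}\in\cF$ be the cofactors of the Gram matrix, and let $\Pi_S$ be the orthogonal projection on $S$. Then
\begin{equation}
\sum_{j,l}\Gamma_{jl}\,\nabla\chi_j\otimes\nabla\chi_l=G\,\Pi_S.
\label{eq:resolution}
\end{equation}
This holds where $G\neq0$, and hence everywhere by continuity.

We use induction on the larger of the two differential orders of $A$, denoted $m$. If $m=0$, then $A\in\cF$ by definition. If $m\geq1$, let $\mathsf a$ be the order-$m$ tensor of $A$ and form
\begin{align}
A'=G^mA-\sum_{\{j\},\{l\}}&\mathsf a(\nabla\chi_{j_1},\dots,\nabla\chi_{j_m})\nonumber\\
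&\times\Gamma_{j_1l_1}\cdots\Gamma_{j_ml_m}\,Y_{l_1}\cdots Y_{l_m}.
\end{align}
The coefficients belong to $\cF$ by Eq.~\eqref{eq:symbol}, so $A'$ is a tangential polynomial. By Eq.~\eqref{eq:resolution}, the order-$m$ part of the sum is $G^m\mathsf a(\Pi_S\nabla,\dots,\Pi_S\nabla)$. This equals the order-$m$ part of $G^mA$, because $A$ is tangential. Thus $A'$ has order at most $m-1$ in both machines, and Eq.~\eqref{eq:normal} follows.

Now take
\begin{equation}
A=[H,[H,\chi_j]]=[\Delta,[\Delta,\chi_j]]+2\nabla\chi_j\cdot\nabla W.
\end{equation}
Since $\chi_j$ is constant along $S^\perp$, the Laplacians in the double commutator can be replaced by $\Delta_S$. Hence $A$ is tangential. We apply Eq.~\eqref{eq:normal} to the constant function, use $[\Delta,[\Delta,\chi_j]]1=\Delta^2\chi_j$, and take a common $M$ for all $j$. The result is Eq.~\eqref{eq:gradW}.

\section{Maximum principle along planes in a torus}
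\label{app:max}

Let $\iota$ be a linear map from $\mathbb R^r$ into the covering space of a torus. Consider the planes $\bm y\mapsto\bm Z+\iota\bm y$, and let $\nabla_y$ and $\Delta_y$ act along them. Let $h$ and $\bm\beta$ be smooth on the torus. Suppose that on one plane
\begin{equation}
\Delta_yh+\bm\beta\cdot\nabla_yh=\lambda h,
\label{eq:leaf}
\end{equation}
with $\lambda$ constant, and that either $\lambda=0$ or $h>0$ on the torus. Then $h$ is constant on that plane.

To prove this, let $\Omega$ be the closure of the plane in the torus. It is a coset of the compact subgroup $\overline{\iota\mathbb R^r}$, so the plane through any point of $\Omega$ lies in $\Omega$ and is dense there. By continuity, Eq.~\eqref{eq:leaf} holds on all of $\Omega$.

If $h>0$, evaluating Eq.~\eqref{eq:leaf} at a maximum and at a minimum of $h$ on $\Omega$ gives $\lambda\leq0$ and $\lambda\geq0$. Hence $\lambda=0$ in either case. Hopf's strong maximum principle states that a solution of $\Delta h+\bm\beta\cdot\nabla h=0$ with bounded $\bm\beta$ is constant on a connected domain if it attains its maximum inside~\cite{Gilbarg2001}. Thus $h$ is constant on the plane through a maximum point, and by density on $\Omega$.

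\section{Weak-coupling correlations}
\label{app:weak}

The variable $y=q/K$ has diffusivity $D_y=D/K$, so that $v_0=\kappa D_y$. After a shift of origin, its drift is $\beta=-w+b_0\cos\kappa y+O(b_0^2)$. On functions of $y$,
\begin{equation}
\cL=D_y\partial_y^2+\beta\partial_y,\qquad
\hat B\equiv\psi^{-1}\tilde B\psi=2D_y\partial_y+\beta+w.
\end{equation}
We normalize the stationary density $\rho$ to unit spatial mean. Then $C_{mn}(t)$ is the spatial mean of the product of $(\hat B^\dagger)^m\rho$ and $\e^{t\cL}\hat B^n1$, where the dagger denotes the adjoint with respect to $\dd y$. Both factors are $O(b_0)$.

Since $\beta\rho-D_y\rho'$ is constant, the coefficient of $\e^{-i\kappa y}$ in $\rho$ is $b_0/[2(w-iv_0)]$ to first order. The same coefficient in $(\hat B^\dagger)^m\rho$ is
\begin{equation}
\frac{b_0}2\,(2iv_0)^{m-1}\,\frac{w+iv_0}{w-iv_0}.
\end{equation}
The coefficient of $\e^{i\kappa y}$ in $\e^{t\cL}\hat B^n1$ is
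\begin{equation}
\frac{b_0}2\,(2iv_0)^{n-1}\,\e^{-\kappa(v_0+iw)t}.
\end{equation}
Multiplying the two and adding the complex conjugate gives Eq.~\eqref{eq:weak}.

\begin{thebibliography}{99}

\bibitem{Sekimoto2010} K. Sekimoto, \emph{Stochastic Energetics} (Springer, Berlin, 2010).

\bibitem{Seifert2012} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).

\bibitem{Magnasco1994} M. O. Magnasco, Phys. Rev. Lett. \textbf{72}, 2656 (1994).

\bibitem{Keller2000} D. Keller and C. Bustamante, Biophys. J. \textbf{78}, 541 (2000).

\bibitem{Mehl2012} J. Mehl, B. Lander, C. Bechinger, V. Blickle, and U. Seifert, Phys. Rev. Lett. \textbf{108}, 220601 (2012).

\bibitem{Barato2015} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).

\bibitem{Roldan2010} \'E. Rold\'an and J. M. R. Parrondo, Phys. Rev. Lett. \textbf{105}, 150607 (2010).

\bibitem{Martinez2019} I. A. Mart\'inez, G. Bisker, J. M. Horowitz, and J. M. R. Parrondo, Nat. Commun. \textbf{10}, 3542 (2019).

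\bibitem{Raux2026} P. Raux, A. M. Maier, and U. Seifert, Lower bounds on entropy production from dynamical correlation functions, arXiv:2608.03619.

\bibitem{Skinner2021} D. J. Skinner and J. Dunkel, Proc. Natl. Acad. Sci. USA \textbf{118}, e2024300118 (2021).

\bibitem{Ehrich2021} J. Ehrich, J. Stat. Mech. (2021) 083214.

\bibitem{Cheng2026} Y. Cheng, R. Bao, and Z. Hou, Hierarchical reconstruction of time-arrow from multi-time correlations, arXiv:2604.25749.

\bibitem{DiTerlizzi2024} I. Di Terlizzi \emph{et al.}, Science \textbf{383}, 971 (2024).

\bibitem{Baiesi2026} M. Baiesi and I. Di Terlizzi, CYNAR: a trajectory-based estimator of entropy production, arXiv:2609.39654.

\bibitem{Muenker2024} T. M. Muenker, G. Knotz, M. Kr\"uger, and T. Betz, Nat. Mater. \textbf{23}, 1283 (2024).

\bibitem{Lucente2022} D. Lucente, A. Baldassarri, A. Puglisi, A. Vulpiani, and M. Viale, Phys. Rev. Research \textbf{4}, 043103 (2022).

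\bibitem{HaradaSasa2005} T. Harada and S.-i. Sasa, Phys. Rev. Lett. \textbf{95}, 130602 (2005).

\bibitem{Wang2016} S.-W. Wang, K. Kawaguchi, S.-i. Sasa, and L.-H. Tang, Phys. Rev. Lett. \textbf{117}, 070601 (2016).

\bibitem{Feedback2026} Adaptive response, memory, and information in a linear stochastic feedback model, arXiv:2612.11208.

\bibitem{Taye2026a} M. A. Taye, Force--torque reciprocity and the inference of concealed dissipation in a geared Brownian machine, arXiv:2607.06131.

\bibitem{Taye2026b} M. A. Taye, A microscopic heat engine with many hidden variables, arXiv:2609.18941.

\bibitem{Risken1989} H. Risken, \emph{The Fokker--Planck Equation}, 2nd ed. (Springer, Berlin, 1989).

\bibitem{Blackwell1957} D. Blackwell and L. Koopmans, Ann. Math. Stat. \textbf{28}, 1011 (1957).

\bibitem{Brockett1980} R. W. Brockett and J. M. C. Clark, The geometry of the conditional density equation, in \emph{Analysis and Optimisation of Stochastic Systems} (Academic, London, 1980).

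\bibitem{Burgarth2012} D. Burgarth and K. Yuasa, Phys. Rev. Lett. \textbf{108}, 080502 (2012).

\bibitem{Krener1988} A. J. Krener, Stochastics \textbf{24}, 393 (1988).

\bibitem{Clark1991} J. M. C. Clark, A local characterization of reciprocal diffusions, in \emph{Applied Stochastic Analysis} (Gordon and Breach, New York, 1991).

\bibitem{Gromoll2009} D. Gromoll and G. Walschap, \emph{Metric Foliations and Curvature} (Birkh\"auser, Basel, 2009).

\bibitem{Gilbarg2001} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Theorem 3.5.

\end{thebibliography}

\end{document}
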